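\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Elcode}{\mathsf{Elcode}}
\newcommand{\codeEl}{\mathsf{codeEl}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\uip}{\mathsf{uip}}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\L}{\mathsf{L}}
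\newcommand{\II}{\mathbb{I}}
\renewcommand{\O}{\mathtt{O}}
\newcommand{\eps}{\varepsilon}

\title{Universes of Fibrations as Subtypes of Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Licata, Orton, Pitts and Spitters proved in crisp type theory that a
  tiny interval yields a universe classifying fibrations, for any
  notion of composition structure. We give a simpler proof from the
  same axioms. Using constant paths, the underlying family of a
  fibration can be read off from the graph of its composition
  operation. Hence a fibration is just one non-dependent function on
  paths, subject to one equation. The universe is then a subtype of a
  root, and the correspondence between fibrations and their codes is a
  restriction of the bijection that defines tinyness. No dependent
  right adjoint or strictification is needed, and the lowest universe
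  comes out one level smaller than in the original construction.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:int}

In cubical models of homotopy type theory~\cite{CCHM}, a type in
context $\Gamma$ is interpreted by a \emph{fibration}: a family $A$
over $\Gamma$ together with an operation $\alpha$ that assigns a
composition structure to each path in $\Gamma$. Much of such a model
can be built in the internal language of a topos~\cite{OP}, but a
universe of fibrations cannot. Licata, Orton, Pitts and
Spitters~\cite{LOPS} overcame this with \emph{crisp type theory},
which can speak of global elements. Their main
result~\cite[Theorem~5.2]{LOPS} constructs a classifying universe when
the interval $\II$ is \emph{tiny}, meaning that the path functor
$\wp=(\II\to -)$ has a global right adjoint $\surd$, the \emph{root}.

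Tinyness says that functions $\wp\,\Gamma\to B$ into a fixed type $B$
are classified by $\surd B$. A fibration does not appear to have this
form: it has two components, and the second is a dependent function
whose type involves the first. The proofs known to us deal with the
mismatch by extending the root from types to families, either by
pulling back the root of a projection~\cite{LOPS,AGH,Awodey} or by
packaging that pullback as a dependent right
adjoint~\cite{DRA,CHS,ACCRS}. A code then consists of a type together
with a witness lying over it.

In this paper we leave the root as it is and remove the mismatch on
the side of fibrations. In Section~\ref{sec:fib} we observe that the
graph $p\mapsto(A\circ p,\alpha\,p)$ of a fibration is a function on
paths with a fixed codomain $\E$, and that it determines the whole
fibration, since its value at the constant path on $x$ mentions
$A\,x$. One equation tells us which functions are graphs. This step
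uses neither tinyness nor crisp variables. In Section~\ref{sec:crisp}
we recall the axioms for tinyness and note that they transpose
equations between functions on paths into equations between functions
on points. In Section~\ref{sec:univ} we take the universe to be the
subtype of $\surd\E$ cut out by the transposed equation. The code of a
fibration is simply the transpose of its graph, and both laws of a
classifier come from one chain of three equivalences
(Theorem~\ref{thm:universe}). Section~\ref{sec:comp} compares this
with earlier proofs.

Cutting a classifier out of a root by equations is an old idea. It is
how differential forms are represented in synthetic differential
geometry, following Lawvere~\cite{Lawvere}; see
Kock~\cite[Section~I.20]{Kock}. What we add is that fibrations,
\emph{including their underlying families}, are an instance of it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
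\section{Equational description of fibrations}
\label{sec:fib}

As in~\cite{LOPS}, we use intensional Martin-L\"of type theory with
non-cumulative universes $\Set=\Set_0:\Set_1:\cdots$ and with
$\eta$-rules for $\Pi$- and $\Sigma$-types. We write $\equiv$ for
identity types and reserve $=$ for definitions and judgemental
equalities. We assume function extensionality ($\funext$) and
uniqueness of identity proofs ($\uip$). A function $k$ is
\emph{injective} if $k\,x\equiv k\,y$ implies $x\equiv y$. When each
$Q\,x$ is an identity type, or a product of such, $\uip$ makes the
projection $\fst:(\Sigma\,x:X,\;Q\,x)\to X$ injective, and we call its
domain a \emph{subtype} of $X$.

All we need of the interval in this section is a type $\II:\Set$ with
an element $\O:\II$. The path functor acts on types by
$\wp\,\Gamma=\II\to\Gamma$ and on functions by
$\wp\,\gamma=\lambda p.\,\gamma\circ p$. It preserves identities and
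composition judgementally.

\begin{definition}[\textbf{Fibrations}~{\cite[Definition~2.2]{LOPS}}]
  \label{def:fib}
  Fix a level $n$ and a function $\C:\wp\,\Set_n\to\Set_{1\sqcup n}$,
  the notion of \emph{composition structure}. For a type $\Gamma$ of
  any level, fibrations over $\Gamma$ and their re-indexing along
  $\gamma:\Gamma'\to\Gamma$ are given by
  \[
    \Fib_n\,\Gamma=\Sigma\,A:(\Gamma\to\Set_n),\;
       \bigl((p:\wp\,\Gamma)\to\C(A\circ p)\bigr)
    \qquad
    (A,\alpha)[\gamma]=(A\circ\gamma,\;\alpha\circ\wp\,\gamma).
  \]
\end{definition}

One choice of $\C$ gives the fibrations of~\cite{CCHM}. The second
end-point of $\II$ and the cofibrant types, which are also postulated
in~\cite{LOPS}, are needed to make that choice but play no part below.

\begin{definition}[\textbf{Graphs and coherent functions}]
  \label{def:graph}
  Let $\E=\Sigma\,P:\wp\,\Set_n,\;\C\,P$, a type in $\Set_{n+1}$.
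  The \emph{graph} of a fibration and the \emph{underlying family} of
  a function into $\E$ are
  \begin{align*}
    &\gr:\Fib_n\,\Gamma\to\wp\,\Gamma\to\E
    &&\gr\,(A,\alpha)\,p=(A\circ p,\;\alpha\,p)\\
    &\ty:(\wp\,\Gamma\to\E)\to\Gamma\to\Set_n
    &&\ty\,f\,x=\fst\,(f\,(\lambda i.\,x))\,\O.
  \end{align*}
  We call $f:\wp\,\Gamma\to\E$ \emph{coherent} if
  $\fst\circ f\equiv\wp\,(\ty\,f)$.
\end{definition}

Unfolding the definitions gives $\ty\,(\gr\,(A,\alpha))=A$ and
$\fst\circ\gr\,(A,\alpha)=\wp\,A$, so every graph is coherent, with
proof $\refl$. It also gives
\begin{equation}
  \label{eq:nat}
  \gr\,(\Phi[\gamma])=\gr\,\Phi\circ\wp\,\gamma
  \qquad\qquad
  \ty\,(f\circ\wp\,\gamma)=\ty\,f\circ\gamma.
\end{equation}

\begin{lemma}
  \label{lem:graph}
  The function $\gr$ is injective, and from each coherent $f$ one can
  construct a fibration $\Phi$ with $\gr\,\Phi\equiv f$.
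\end{lemma}
\begin{proof}
  Given $f:\wp\,\Gamma\to\E$ and $c:\fst\circ f\equiv h$, transport
  $\snd\circ f$ along $c$ to get
  $\alpha_c:(p:\wp\,\Gamma)\to\C(h\,p)$. Then
  $(\lambda p.\,(h\,p,\alpha_c\,p))\equiv f$ by induction on $c$, the
  case of $\refl$ being $\eta$. When $c$ is a proof of coherence, that
  is, when $h=\wp\,(\ty\,f)$, this says that the fibration
  $\fib\,(f,c)=(\ty\,f,\alpha_c)$ has graph $f$.

  Note that $\fib\,(\gr\,\Phi,\refl)=\Phi$. If
  $\gr\,\Phi\equiv\gr\,\Psi$, then
  $(\gr\,\Phi,\refl)\equiv(\gr\,\Psi,\refl)$ in the subtype of coherent
  functions, and applying $\fib$ gives $\Phi\equiv\Psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tinyness in crisp type theory}
\label{sec:crisp}

Crisp type theory~\cite[Section~4]{LOPS}, a fragment of Shulman's
spatial type theory~\cite{Shulman}, has \emph{crisp} variables $x::A$,
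standing for global elements, alongside the ordinary ones. A term is
crisp if all its free variables are crisp; in particular, constants
such as $\II$, $\O$, $\funext$ and $\uip$ are crisp. A function of
type $(x::A)\to B$ accepts only crisp arguments. The theory includes
\emph{crisp induction} for identity types: given $A::\Set_k$, $x::A$
and $M:(y::A)(q::x\equiv y)\to\Set_k$, an element of $M\,x\,\refl$
yields one of $M\,y\,q$ for all crisp $y$ and $q$.

\begin{figure}[ht]
  \begin{align*}
    \surd&:(B::\Set_k)\to\Set_k\\
    \R&:(f::\wp\,X\to B)\to X\to\surd B\\
    \L&:(g::X\to\surd B)\to\wp\,X\to B\\
    \L\R&:(f::\wp\,X\to B)\to\L\,(\R\,f)\equiv f\\
    \R\L&:(g::X\to\surd B)\to\R\,(\L\,g)\equiv g\\
    \R\wp&:(g::Y\to X)(f::\wp\,X\to B)\to
           \R\,(f\circ\wp\,g)\equiv\R\,f\circ g
  \end{align*}
  \caption{The tinyness axioms of \cite[Figure~1]{LOPS}, for crisp
    types $X$, $Y$, $B$ of any levels}
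  \label{fig:tiny}
\end{figure}

The interval is \emph{tiny} if we have the data in
Fig.~\ref{fig:tiny}. Crisp induction with
$M\,y\,q=(\R\,x\equiv\R\,y)$ shows that $\R$ can be applied to both
sides of an equation that has a crisp proof, and likewise for $\L$.
From now on $\Longleftrightarrow$ means that a crisp proof of either
side yields a crisp proof of the other. We only use such equivalences
when there are no ordinary variables in the context, so the terms and
proofs involved are automatically crisp.

\begin{lemma}
  \label{lem:transpose}
  For crisp $s:\wp\,X\to B$, $t:\wp\,Y\to B$, $g:\Gamma\to X$ and
  $h:\Gamma\to Y$,
  \[
    s\circ\wp\,g\equiv t\circ\wp\,h
    \quad\Longleftrightarrow\quad
    \R\,s\circ g\equiv\R\,t\circ h.
  \]
\end{lemma}
\begin{proof}
  By $\R\wp$, the right-hand equation is equivalent to
  $\R\,(s\circ\wp\,g)\equiv\R\,(t\circ\wp\,h)$. This follows from the
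  left-hand one by applying $\R$, and implies it by applying $\L$ and
  using $\L\R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Universes from one equation}
\label{sec:univ}

The root $\surd\E$ classifies all crisp functions $\wp\,\Gamma\to\E$,
and by Lemma~\ref{lem:graph} we want just the coherent ones. Coherence
is a condition on paths, but Lemma~\ref{lem:transpose} turns it into a
condition on points, and so into a subtype of $\surd\E$.

\begin{theorem}[\textbf{Classifying universe}]
  \label{thm:universe}
  Assume $\funext$, $\uip$ and a tiny interval (Fig.~\ref{fig:tiny})
  with an element $\O$. For any crisp
  $\C:\wp\,\Set_n\to\Set_{1\sqcup n}$ there are a type $\U:\Set_{n+1}$
  and a fibration $\El:\Fib_n\,\U$ together with, for every level $m$,
  \begin{align*}
    \code&:\{\Gamma::\Set_m\}(\Phi::\Fib_n\,\Gamma)\to\Gamma\to\U\\
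    \Elcode&:\{\Gamma::\Set_m\}(\Phi::\Fib_n\,\Gamma)\to
             \El[\code\,\Phi]\equiv\Phi\\
    \codeEl&:\{\Gamma::\Set_m\}(\gamma::\Gamma\to\U)\to
             \code\,(\El[\gamma])\equiv\gamma.
  \end{align*}
\end{theorem}
\begin{proof}
  Let $\eps=\L\,\mathsf{id}:\wp\,(\surd\E)\to\E$. The two sides of the
  coherence equation for $\eps$ are the crisp functions
  $s=\fst\circ\eps$ and $t=\wp\,(\ty\,\eps)$, of type
  $\wp\,(\surd\E)\to\wp\,\Set_n$. Define
  \begin{equation}
    \label{eq:U}
    \U=\Sigma\,u:\surd\E,\;(\R\,s\,u\equiv\R\,t\,u)
  \end{equation}
  and let $\iota:\U\to\surd\E$ be the projection. Since $\E$ and
  $\wp\,\Set_n$ are in $\Set_{n+1}$, so is $\U$.

  For crisp $g:\Gamma\to\surd\E$ and $f:\wp\,\Gamma\to\E$ we have
  \begin{align}
    \eps\circ\wp\,g\equiv f
    &\quad\Longleftrightarrow\quad g\equiv\R\,f
      \label{eq:a}\\
    \eps\circ\wp\,g\text{ is coherent}
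    &\quad\Longleftrightarrow\quad \R\,s\circ g\equiv\R\,t\circ g.
      \label{eq:b}
  \end{align}
  Indeed, \eqref{eq:a} is Lemma~\ref{lem:transpose} for
  $\eps,f,g,\mathsf{id}$, because $\R\,\eps\equiv\mathsf{id}$ by
  $\R\L$. And \eqref{eq:b} is the same lemma for $s,t,g,g$, because by
  \eqref{eq:nat} its left-hand side is the equation
  $s\circ\wp\,g\equiv t\circ\wp\,g$.

  By \eqref{eq:U} and $\funext$ we have
  $\R\,s\circ\iota\equiv\R\,t\circ\iota$. So $\eps\circ\wp\,\iota$ is
  coherent by \eqref{eq:b}, and Lemma~\ref{lem:graph} gives
  $\El:\Fib_n\,\U$ with $\gr\,\El\equiv\eps\circ\wp\,\iota$.

  Given $\Phi::\Fib_n\,\Gamma$, let $g=\R\,(\gr\,\Phi)$. By
  \eqref{eq:a} we have $\eps\circ\wp\,g\equiv\gr\,\Phi$, which is
  coherent. So \eqref{eq:b} gives $\R\,s\circ g\equiv\R\,t\circ g$.
  Pairing $g\,x$ with this equation evaluated at $x$ defines
  $\code\,\Phi:\Gamma\to\U$, with
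  $\iota\circ\code\,\Phi=\R\,(\gr\,\Phi)$.

  Now for any $\gamma::\Gamma\to\U$ and $\Phi::\Fib_n\,\Gamma$, the
  graph of $\El[\gamma]$ is
  $\gr\,\El\circ\wp\,\gamma\equiv\eps\circ\wp\,(\iota\circ\gamma)$ by
  \eqref{eq:nat}, and hence
  \begin{align*}
    \El[\gamma]\equiv\Phi
    &\quad\Longleftrightarrow\quad
      \eps\circ\wp\,(\iota\circ\gamma)\equiv\gr\,\Phi
    &&\text{as $\gr$ is injective}\\
    &\quad\Longleftrightarrow\quad
      \iota\circ\gamma\equiv\R\,(\gr\,\Phi)
    &&\text{by \eqref{eq:a}}\\
    &\quad\Longleftrightarrow\quad
      \gamma\equiv\code\,\Phi
    &&\text{by $\funext$, as $\iota$ is injective.}
  \end{align*}
  Taking $\gamma=\code\,\Phi$ gives $\Elcode$, and taking
  $\Phi=\El[\gamma]$ gives $\codeEl$.
\end{proof}

\begin{remark}[\textbf{Universe levels}]
  \label{rem:levels}
  Theorem~5.2 of~\cite{LOPS} is the case $n=m=0$, except that its
  universe lies in $\Set_2$ and ours in $\Set_1$. As the hierarchy is
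  not cumulative, we note how to get that statement literally. Replace
  the condition in \eqref{eq:U} by its product with the identity type
  $\Set\equiv\Set$, which lies in $\Set_2$. The result is still a
  subtype of $\surd\E$, and the proof is unchanged, save that $\code$
  supplies $\refl$ for the new component.
\end{remark}

\begin{remark}[\textbf{Other base universes}]
  The proof never uses the fact that elements of $\Set_n$ are types.
  It therefore applies verbatim with any crisp $V:\Set_k$ in place of
  $\Set_n$ and any crisp $\C:\wp\,V\to\Set_l$, giving
  $\U:\Set_{k\sqcup l}$. This covers the relative version
  in~\cite[Remark~5.3]{LOPS}, without requiring that composition
  structures have codes in $V$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with other constructions}
\label{sec:comp}

\subparagraph*{Pullbacks.}
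The proof in~\cite{LOPS} applies $\surd$ to the projection
$(\Sigma\,A:\Set_1,\;A)\to\Set_1$ and pulls the result back along
$\R\,\C$. The larger universe is brought in to make re-indexing
strict, and it is what puts the result in $\Set_2$. Starting from
Fig.~\ref{fig:tiny}, one first has to define the action of $\surd$ on
functions and derive the naturality laws that allow commuting squares
to be transposed in both directions. Then $\Elcode$ is assembled from
an equation between families and an equation between structures lying
over it. A separate argument gives $\codeEl$, using uniqueness of maps
into the pullback twice: once for $\code\,\El\equiv\mathsf{id}$ and
once for the naturality of $\code$. The categorical constructions
in~\cite{AGH,Awodey} pull back along the unit of the adjunction
instead, as is also sketched in~\cite[Section~5]{LOPS}, and show that
the resulting object of fibration structures is stable under base
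change.

\subparagraph*{Dependent right adjoints.}
Given a dependent right adjoint~\cite{DRA} to $\wp$, the universe is a
$\Sigma$-type and the rest of the proof is short. Uemura~\cite{Uemura}
includes such an adjoint among his axioms, and Riley~\cite{Riley}
builds one into the rules of a new type theory. To prove the theorem
from Fig.~\ref{fig:tiny} in this way, however, one must construct the
adjoint, as Coquand, Huber and Sattler do externally for
presheaves~\cite[Lemma~2.2]{CHS} and as is done with a modality
in~\cite[Appendix~A]{ACCRS}. That means forming the fibres of the root
of a projection, defining transposition of dependent functions, and
proving it bijective and natural. (For presheaves, the size clause
of~\cite[Lemma~2.2]{CHS} already gives the smaller level noted in
Remark~\ref{rem:levels}.)

\subparagraph*{What is shared and what is saved.}
Like these constructions, ours is a finite limit of roots. The type
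$\E$ is the total space that occurs in~\cite[Section~5]{LOPS}
and~\cite{CHS}, taken for the generic family, and $\R\,s$ is the
function they would call the root of $\fst$. The difference is
Lemma~\ref{lem:graph}, which lets us drop the type from a code.
Fibrations and maps into $\U$ then embed into the two sides of the
bijection that the axioms already provide. So there is no new
transposition to set up, no square to transpose and no stability under
base change to check; all we use of the adjunction is
Lemma~\ref{lem:transpose} and one instance of $\R\L$. Composition
structures are transported once, in Lemma~\ref{lem:graph}, before any
root appears, and no equation in Section~\ref{sec:univ} lies over
another. In exchange we use constant paths and the point $\O$. Both
are available under the hypotheses of~\cite[Theorem~5.2]{LOPS},
although the original proof does without them and so also applies to
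left adjoints other than $\wp$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:con}

When fibrancy is a property of families, the method of~\cite{LOPS}
gives a subtype of the ambient universe, as in the work of Gratzer,
Weinberger and Buchholtz~\cite{GWB}. In cubical models it is a
structure on families. We have seen that it can nevertheless be
treated as a property, provided it is regarded as a property of
functions $\wp\,\Gamma\to\E$. The universe of fibrations is then a
subtype of $\surd\E$ and inherits its classifying property directly
from the definition of a tiny interval.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Awodey} S.~Awodey.
  Cartesian cubical model categories.
  arXiv:2305.00893, 2023.

\bibitem{ACCRS} S.~Awodey, E.~Cavallo, T.~Coquand, E.~Riehl and
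  C.~Sattler.
  The equivariant model structure on cartesian cubical sets.
  arXiv:2406.18497, 2024.

\bibitem{AGH} S.~Awodey, N.~Gambino and S.~Hazratpour.
  Kripke-Joyal forcing for type theory and uniform fibrations.
  arXiv:2110.14576, 2021.

\bibitem{DRA} L.~Birkedal, R.~Clouston, B.~Mannaa, R.~E.~M{\o}gelberg,
  A.~M.~Pitts and B.~Spitters.
  Modal dependent type theory and dependent right adjoints.
  \emph{Mathematical Structures in Computer Science} 30, 2020.
  arXiv:1804.05236.

\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg.
  Cubical type theory: a constructive interpretation of the univalence
  axiom. In \emph{TYPES 2015}, LIPIcs 69, 2018. arXiv:1611.02108.

\bibitem{CHS} T.~Coquand, S.~Huber and C.~Sattler.
  Canonicity and homotopy canonicity for cubical type theory.
  \emph{Logical Methods in Computer Science} 18(1), article 28, 2022.
  arXiv:1902.06572.

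\bibitem{GWB} D.~Gratzer, J.~Weinberger and U.~Buchholtz.
  Directed univalence in simplicial homotopy type theory.
  arXiv:2407.09146, 2024.

\bibitem{Kock} A.~Kock.
  \emph{Synthetic Differential Geometry}, second edition.
  Cambridge University Press, 2006.

\bibitem{Lawvere} F.~W.~Lawvere.
  Toward the description in a smooth topos of the dynamically possible
  motions and deformations of a continuous body.
  \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle} 21(4),
  377--392, 1980.

\bibitem{LOPS} D.~R.~Licata, I.~Orton, A.~M.~Pitts and B.~Spitters.
  Internal universes in models of homotopy type theory.
  In \emph{FSCD 2018}, LIPIcs 108, article 22, 2018. arXiv:1801.07664.

\bibitem{OP} I.~Orton and A.~M.~Pitts.
  Axioms for modelling cubical type theory in a topos.
  \emph{Logical Methods in Computer Science} 14(4), 2018.
  arXiv:1712.04864.

\bibitem{Riley} M.~Riley.
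  A type theory with a tiny object.
  arXiv:2403.01939, 2024.

\bibitem{Shulman} M.~Shulman.
  Brouwer's fixed-point theorem in real-cohesive homotopy type theory.
  \emph{Mathematical Structures in Computer Science} 28(6), 856--941,
  2018.

\bibitem{Uemura} T.~Uemura.
  Cubical assemblies, a univalent and impredicative universe and a
  failure of propositional resizing.
  arXiv:1803.06649, 2018.

\end{thebibliography}

\end{document}
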